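\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IT}{\mathbb T}
\newcommand{\IH}{\mathbb H}
\newcommand{\e}{\varepsilon}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\HX}{H\!X}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The cohomology of Higson coronas]{Calculating the cohomology of Higson coronas and Higson compactifications}
\author{Claude}
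\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We calculate the integral \v Cech cohomology of the Higson corona $\nu X$ for every proper metric space $X$ of finite asymptotic dimension. In degrees $n\ge2$ the answer is as follows:
\begin{enumerate}
\item The cohomology of $\nu X$ is that of the circle-valued coarse cochains vanishing at infinity.
\item If $X$ is also a uniformly contractible complex of bounded geometry, then the integral cohomology of its Higson compactification is that of the real simplicial cochains vanishing at infinity.
\end{enumerate}
It follows that the Higson compactification of a symmetric space of noncompact type has nonzero cohomology exactly in the degrees not exceeding the rank, which answers a question of Dranishnikov and Gentimis. With no assumption on the dimension, we prove that an infinite finitely presented group is hyperbolic if and only if the second cohomology group of its Higson corona is countable. Outside degree one, every finite-dimensional metrizable compactum has the cohomology of the Higson corona of a metrizable finitary coarse space.
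\end{abstract}
\maketitle

\section{Introduction}

Banakh and Protasov \cite{BP} asked which compact spaces occur as Higson coronas or Higson compactifications. They showed that every perfectly normal compactum is the Higson corona of a finitary coarse space, which in general is not metrizable. For metric spaces, the setting in which these objects entered index theory, one meets a more basic question.

\begin{problem}\label{prob}
What is the \v Cech cohomology of the Higson corona $\nu X$ and of the Higson compactification $hX$ of a proper metric space $X$?
\end{problem}

We solve this problem for spaces of finite asymptotic dimension. Writing $H^n$ for integral \v Cech cohomology and $\IT$ for the circle group, we obtain the following results:
\begin{itemize}
\item if $\asdim X<\infty$ and $n\ge2$, then $H^n(\nu X)$ is the $n$th cohomology group of the $\IT$-valued coarse cochains vanishing at infinity; for a countable group $G$ this reads $H^n(\nu G)\cong H^n(G;c_0(G,\IT))$;
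\item if $P$ is a uniformly contractible complex of bounded geometry with $\asdim P<\infty$, then for $n\ge 2$ the group $H^n(hP)$ is the $c_0$-cohomology of $P$ with real coefficients, and it vanishes from some degree on exactly when $P$ has linear fillings from that degree on;
\item for a symmetric space $M$ of noncompact type and rank $r$, the group $H^n(hM)$ is isomorphic to $\IR$ if $1\le n\le r$ and is trivial if $n>r$;
\item an infinite finitely presented group $G$ is hyperbolic if and only if $H^2(\nu G)$ is countable, and then $\nu G$ has the cohomology of the Gromov boundary in all degrees except one;
\item every nonempty finite-dimensional metrizable compactum is the image of the Higson corona of a bounded degree graph under a map inducing isomorphisms in all degrees except one.
\end{itemize}

Problem~\ref{prob} goes back to Higson's conjecture that the Higson compactification of a uniformly contractible space is acyclic, which was proposed as an approach to the Novikov conjecture (see \cite{Roe93}, \cite{DFW}). Keesling \cite{Kee} refuted it in degree one, and Dranishnikov and Ferry \cite{DF} found nonzero classes of higher degree in the Euclidean case. Dranishnikov, Ferry and Weinberger \cite[Theorem 3.7]{DFW} proved the conjecture with coefficients $\IZ/p$ in finite asymptotic dimension. So in that case the integral groups were known to be rational vector spaces, but not when they vanish. The same authors pointed out a resemblance to the uniformly finite homology of \cite{BW}. For the real hyperbolic spaces, Dranishnikov and Gentimis \cite[Theorem 6.8]{DG} proved vanishing in positive even degrees and asked about odd degrees greater than one. The third item answers their question. More generally, Corollary~\ref{c:Higson} shows that a uniformly contractible complex of bounded geometry satisfies Higson's conjecture in all degrees $n\ge2$ if and only if it is hyperbolic.

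Section~\ref{s:def} fixes the terminology. In Section~\ref{s:loc} we prove a Poincar\'e lemma at the points of the Higson corona, and in Section~\ref{s:cor} we use it to resolve the sheaf of continuous circle-valued functions on the corona. A resolution of constant sheaves by coarse cochains, suited to finite coefficients, was developed by Hartmann \cite{Har}. We reach integral coefficients by dividing out the cochains that \emph{tend} to zero, rather than those that are eventually zero. The compactification is treated in Section~\ref{s:comp}, by a mapping cone like those used for differential characters \cite{CS}. Section~\ref{s:fill} translates the answer into isoperimetric inequalities, and Section~\ref{s:ex} contains examples. Hyperbolicity is characterized in Section~\ref{s:hyp}. In Section~\ref{s:real} we return to the realization problem of \cite{BP}.

\section{Metric spaces and null cochains}\label{s:def}

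Let $(X,d)$ be an unbounded proper metric space with a base point $o$. We put $|x|:=d(x,o)$ and denote closed balls by $B(x,R)$. A function $f$ on $X$ is {\em slowly oscillating} if $\diam f(B(x,R))\to0$ as $|x|\to\infty$, for every $R$. The {\em Higson compactification} $hX$ is the compactification to which a bounded continuous function extends if and only if it is slowly oscillating. The {\em Higson corona} is $\nu X:=hX\setminus X$. We have $\asdim X\le m$ if for every $R$ the space $X$ is covered by $m+1$ families of sets of uniformly bounded diameter such that distinct members of one family lie at distance $>R$. See \cite{Roe03} and \cite{BD} for these notions.

\begin{lemma}\label{l:Leb}
If $F\subseteq U\subseteq hX$, where $F$ is closed and $U$ is open, then for every $R$ the set $\{x\in F\cap X:B(x,R)\not\subseteq U\}$ is bounded.
\end{lemma}

\begin{proof}
A continuous function on $hX$ equal to $1$ on $F$ and to $0$ outside $U$ is slowly oscillating on $X$.
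\end{proof}

Passing to a maximal $1$-separated subset changes neither the corona nor the asymptotic dimension. So, until the end of Section~\ref{s:cor}, we assume that \emph{all balls in $X$ are finite}. The coarse structure of $X$ is {\em finitary} if the balls of each fixed radius have bounded cardinality.

By a {\em simplex of $X$} we mean any nonempty finite subset of $X$. Let $C_*(X)$ be the oriented integral chain complex spanned by all simplices. As usual, $[x_0,\dots,x_n]=0$ if a vertex is repeated, and $q*[x_0,\dots,x_n]:=[q,x_0,\dots,x_n]$. For $n\ge1$ we have $\partial(q*\sigma)=\sigma-q*\partial\sigma$, so this complex is acyclic. The {\em norm} $\|c\|$ of a chain is the sum of the absolute values of its coefficients.

Let $e:\IR\to\IT:=\IR/\IZ$ be the quotient map, and let $|t|$ be the distance from $t\in\IT$ to $0$. For $\Lambda\in\{\IZ,\IR,\IT\}$ put $C^n(X;\Lambda):=\mathrm{Hom}(C_n(X),\Lambda)$ and denote the coboundary by $\delta$.

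\begin{definition}
A cochain $\varphi\in C^n(X;\Lambda)$ is called
\begin{itemize}
\item {\em null on} a set $W\subseteq hX$ if for all $R,\e>0$ only finitely many $n$-simplices $\sigma\subseteq W$ satisfy $\diam\sigma\le R$ and $|\varphi(\sigma)|\ge\e$;
\item {\em null near} a point $z\in\nu X$ if it is null on a neighborhood of $z$ in $hX$;
\item {\em null} if it is null on $hX$.
\end{itemize}
\end{definition}

If $\varphi$ is null on $W$, then so is $\delta\varphi$. Hence the null cochains form a complex $C^*_0(X;\Lambda)$, whose cohomology we denote by $\HX_0^*(X;\Lambda)$. Ordered tuples in place of oriented simplices give the same cohomology, because the standard chain homotopy equivalence between the two complexes and its homotopies send a simplex to a chain carried by that simplex, of norm bounded in terms of the dimension. In particular, $\HX_0^*(X;\IZ)$ is Roe's coarse cohomology $\HX^*(X;\IZ)$.

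\begin{lemma}\label{l:glob}
A cochain that is null near every point of $\nu X$ is null.
\end{lemma}

\begin{proof}
For $z\in\nu X$ choose an open neighborhood $U_z$ on which the cochain is null, and a closed neighborhood $F_z\subseteq U_z$. By compactness, finitely many of the sets $F_z$ cover a cofinite subset of $X$. By Lemma~\ref{l:Leb}, all but finitely many simplices of diameter $\le R$ lie in one of the corresponding sets $U_z$.
\end{proof}

\begin{lemma}\label{l:zero}
Let $z\in\nu X$.
\begin{enumerate}
\item If $f:X\to\IT$ and $\delta f$ is null near $z$, then there are a continuous function $b:hX\to\IR$ and a neighborhood $W$ of $z$ such that $f=e(b)$ on $W\cap X$.
\item For a continuous function $b:hX\to\IR$, the cochain $e(b){\restriction}X$ is null near $z$ if and only if $e(b)$ vanishes on a neighborhood of $z$ in $\nu X$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\delta f$ be null on an open set $U\ni z$. Take a continuous function $\lambda:hX\to[0,1]$ which has support in $U$ and equals $1$ on a neighborhood of $z$. By Lemma~\ref{l:Leb}, the function $\lambda\exp(2\pi if)$ is slowly oscillating, so it extends continuously to $hX$. On a small closed neighborhood of $z$ the extension has the form $\exp(2\pi ib)$ with $b$ real and continuous. Extend $b$ to $hX$ by the Tietze theorem.
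\smallskip

2. If $e(b)$ is null on an open set $W$, then it vanishes on $W\cap\nu X$ by continuity. Conversely, let $e(b)$ vanish on $F\cap \nu X$, where $F$ is a closed neighborhood of $z$ in $hX$. For every $\e>0$ the set $\{x\in F:|e(b(x))|\ge\e\}$ is a compact subset of $X$ and hence is finite.
\end{proof}

For a compact Hausdorff space $K$ we write $H^n(K)$ and $\widetilde H^n(K)$ for its integral \v Cech cohomology and reduced cohomology. We need three facts about sheaves on such spaces \cite{Bre}: \v Cech cohomology agrees with the cohomology of the constant sheaf, cohomology commutes with direct sums, and soft sheaves are acyclic. A sheaf is {\em soft} if its sections over closed sets extend to global sections.

\section{Local primitives of circle-valued cochains}\label{s:loc}

The next lemma uses the familiar device of combining covers of different scales along annuli, compare \cite[Lemma 3.5]{DFW}.

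\begin{lemma}\label{l:pieces}
Assume that $\asdim X<\infty$. Let $z\in\nu X$ and let $\rho:X\to[0,\infty)$ tend to infinity. There are a neighborhood $W$ of $z$ and a map $p:W\cap X\to X$ such that
\begin{enumerate}
\item $d(x,p(x))\le\rho(x)$ for all $x\in W\cap X$;
\item for every $R$, only finitely many pairs $x,y\in W\cap X$ have $d(x,y)\le R$ and $p(x)\ne p(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m:=\asdim X$. For every $k\ge1$ cover $X$ by families $\mathcal V_{k,0},\dots,\mathcal V_{k,m}$ of sets of diameter at most some $D_k$, with distinct members of one family at distance $>3k$. Choose numbers $r_k$ so that $r_{k+1}\ge r_k+3(k+1)$ and
$$\rho(x)\ge D_k+k\quad\mbox{whenever }|x|\ge r_k-k.$$
Put $A_k:=\{x\in X:r_k\le|x|<r_{k+1}\}$. For $j\le m$ and $i\in\{0,1\}$, let $\mathcal Y_{j,i}$ consist of the nonempty sets $V\cap A_k$ with $V\in\mathcal V_{k,j}$ and $k\equiv i\pmod 2$. We call $k$ the {\em level} of such a set. These $2m+2$ families cover a cofinite subset of $X$, so for one of them, say $\mathcal Y$, the point $z$ lies in the closure of $\bigcup\mathcal Y$.

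The family $\mathcal Y$ has finitely many members of each level. Distinct members of levels $k\le l$ lie at distance $>3l$. This is clear if $k=l$, and otherwise it follows from $r_l-r_{k+1}\ge r_l-r_{l-1}\ge3l$. For $Y\in\mathcal Y$ of level $k$ put
$$\lambda_Y(x):=\max\{0,1-d(x,Y)/k\}\quad\mbox{and}\quad Y^+:=\{x\in X:\lambda_Y(x)>0\}.$$
The sets $Y^+$ are finite, and two of them, of levels $k\le l$, lie at distance $>l$. As $\lambda_Y$ is $\frac1k$-Lipschitz, the function $\lambda:=\max_Y\lambda_Y$ is slowly oscillating. Its extension to $hX$ equals $1$ at $z$. Let $W$ be the set where this extension is positive.

Choose a point $q_Y$ in each $Y\in\mathcal Y$. Every $x\in W\cap X$ lies in exactly one set $Y^+$, and we put $p(x):=q_Y$. If $Y$ has level $k$, then $|x|\ge r_k-k$ and $d(x,q_Y)\le D_k+k\le\rho(x)$. If $p(x)\ne p(y)$ and $d(x,y)\le R$, then $x$ and $y$ belong to sets $Y^+$ of levels $<R$, whose union is finite.
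\end{proof}

\begin{proposition}\label{p:Poin}
Assume that $\asdim X<\infty$. Let $z\in\nu X$, $n\ge1$ and $\varphi\in C^n(X;\IT)$. If $\delta\varphi$ is null near $z$, then $\varphi-\delta\psi$ is null near $z$ for some $\psi\in C^{n-1}(X;\IT)$.
\end{proposition}

\begin{proof}
Let $\delta\varphi$ be null on an open set $U\ni z$, and let $F\subseteq U$ be a closed neighborhood of $z$. For $x\in F\cap X$ let $\rho(x)$ be the largest integer $k\in[1,|x|]$ such that $|\delta\varphi|\le\frac1k$ on all $(n+1)$-simplices contained in $B(x,k)$, or $0$ if there is no such integer. For $x\in X\setminus F$ put $\rho(x):=|x|$. By Lemma~\ref{l:Leb} and the choice of $U$, the function $\rho$ tends to infinity. Take $W$ and $p$ from Lemma~\ref{l:pieces}. Shrinking $W$, we may assume that $W\subseteq F$.

If $\tau\subseteq W$ is an $(n-1)$-simplex on which $p$ has a constant value $q$, put $\psi(\tau):=\varphi(q*\tau)$. On all other simplices put $\psi:=0$.

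Fix $R\ge1$. For all but finitely many $n$-simplices $\sigma\subseteq W$ of diameter $\le R$, the map $p$ has a constant value $q$ on $\sigma$, and $\rho\ge R$ on $\sigma$. For such $\sigma$ and a vertex $x\in\sigma$ we have $\sigma\cup\{q\}\subseteq B(x,\rho(x))$. Therefore
$$|(\varphi-\delta\psi)(\sigma)|=|\varphi(\sigma-q*\partial\sigma)|=|\delta\varphi(q*\sigma)|\le1/\rho(x).$$
Hence $\varphi-\delta\psi$ is null on $W$.
\end{proof}

\section{The cohomology of the Higson corona}\label{s:cor}

To an open set $U\subseteq hX$ assign the quotient of $C^n(X;\IT)$ by the cochains null on $U$. Let $\Q^n$ be the restriction to $\nu X$ of the sheaf generated by this presheaf. Its stalk at $z$ is the quotient of $C^n(X;\IT)$ by the cochains null near $z$. The coboundary makes $\Q^*$ a complex of sheaves.

\begin{lemma}\label{l:soft}
The sheaf $\Q^n$ is soft, and its group of global sections is $C^n(X;\IT)/C^n_0(X;\IT)$.
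\end{lemma}

\begin{proof}
In view of Lemma~\ref{l:glob}, it suffices to show that every section $s$ over a closed set $F\subseteq\nu X$ is induced by a cochain. By compactness, there are closed sets $F_1,\dots,F_m\subseteq hX$ whose interiors cover $F$, and cochains $\varphi_i$ inducing $s$ on $F\cap F_i$. Select a vertex $x_\sigma$ in each simplex $\sigma$. Put $\varphi(\sigma):=\varphi_i(\sigma)$ for the least $i$ with $x_\sigma\in F_i$, and $\varphi(\sigma):=0$ if there is no such $i$.

Given $z\in F$, let $I:=\{i:z\in F_i\}$. Choose a neighborhood $W\subseteq\bigcup_iF_i$ of $z$ which misses $F_i$ for $i\notin I$, and on which $\varphi_i-\varphi_j$ is null for all $i,j\in I$. Then $\varphi-\varphi_j$ is null on $W$ for $j\in I$, so $\varphi$ induces $s$ at $z$.
\end{proof}

Let $\T$ be the sheaf of germs of continuous $\IT$-valued functions on $\nu X$. It is the quotient of the soft sheaf of continuous real functions by the constant sheaf $\IZ$, so
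\begin{equation}\label{e:exp}
H^n(\nu X)\cong H^{n-1}(\nu X;\T)\quad\mbox{for }n\ge2.
\end{equation}
A continuous function $b:hX\to\IR$ determines a section $e(b){\restriction}\nu X$ of $\T$ and a section $e(b){\restriction}X$ of the kernel of $\delta:\Q^0\to\Q^1$. By the Tietze theorem and Lemma~\ref{l:zero}(1), all germs of both sheaves arise in this way. By Lemma~\ref{l:zero}(2), the two germs of $b$ at a point vanish simultaneously. Consequently,
\begin{equation}\label{e:ker}
\T\cong\ker(\delta:\Q^0\to\Q^1).
\end{equation}

\begin{theorem}\label{t:corona}
If $\asdim X<\infty$, then $H^n(\nu X)\cong \HX^n_0(X;\IT)$ for every $n\ge2$.
\end{theorem}

\begin{proof}
By \eqref{e:ker}, Proposition~\ref{p:Poin} and Lemma~\ref{l:soft}, the complex $\Q^*$ is a soft resolution of $\T$. So \eqref{e:exp} gives
$$H^n(\nu X)\cong H^{n-1}\big(C^*(X;\IT)/C^*_0(X;\IT)\big).$$
Since $C^*(X;\IT)$ has no cohomology in positive degrees, the connecting homomorphism identifies the last group with $\HX_0^n(X;\IT)$.
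\end{proof}

The remaining degrees need no such theorem: $H^0(\nu X)$ and $H^1(\nu X)$ are the kernel and the cokernel of $e:C(\nu X,\IR)\to C(\nu X,\IT)$, and so are described directly by slowly oscillating functions.

Every null $\IT$-valued cochain lifts to a null real cochain. The resulting coefficient sequence measures the difference between the cohomology of the corona and coarse cohomology.

\begin{corollary}
If $\asdim X<\infty$, then for every $n\ge2$ there is an exact sequence
$$\HX^n(X;\IZ)\to \HX_0^n(X;\IR)\to H^n(\nu X)\to \HX^{n+1}(X;\IZ)\to \HX_0^{n+1}(X;\IR).$$
\end{corollary}

For a group $G$, let $c_0(G,\IT)$ be the $G$-module of functions $G\to\IT$ tending to zero at infinity.

\begin{corollary}
Let $G$ be a countably infinite group with a left-invariant metric having finite balls. If $\asdim G<\infty$, then $H^n(\nu G)\cong H^n(G;c_0(G,\IT))$ for every $n\ge2$.
\end{corollary}

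\begin{proof}
The homogeneous cochains of $G$ with values in $c_0(G,\IT)$ correspond to the functions $\varphi:G^{n+1}\to\IT$ that tend to zero along each $G$-orbit. The tuples of diameter $\le R$ form finitely many orbits, so these are exactly the null cochains on ordered tuples.
\end{proof}

In degree two, part of the calculation holds in any dimension. Call $\varphi\in C^1(X;\IT)$ {\em locally exact} if for every $z\in\nu X$ there is $\psi\in C^0(X;\IT)$ such that $\varphi-\delta\psi$ is null near $z$.

\begin{proposition}\label{p:two}
For any $X$, the group $H^2(\nu X)$ is isomorphic to the quotient of the group of locally exact cochains by $\delta C^0(X;\IT)+C^1_0(X;\IT)$.
\end{proposition}

\begin{proof}
Apply \eqref{e:exp} and Lemma~\ref{l:soft} to the cohomology sequence of $0\to\T\to\Q^0\to\delta\Q^0\to0$.
\end{proof}

\section{The cohomology of the Higson compactification}\label{s:comp}

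\begin{definition}
A {\em uniform complex} is an infinite connected simplicial complex $P$ whose vertices have bounded degree and whose standard path metric is {\em uniformly contractible}: for every $R$ there is $S$ such that each ball of radius $R$ contracts in the concentric ball of radius $S$.
\end{definition}

The main examples are the noncompact universal covers of finite aspherical complexes. In this section and the next, $P$ is a uniform complex and $X$ is its vertex set with the graph metric. Thus the simplicial chain complex $C_*(P)$ is contained in $C_*(X)$. Slowly oscillating functions on $X$ extend affinely to $P$, so $hX$ is the closure of $X$ in $hP$, and $hP=P\cup\nu X$. We orient all simplices by fixing a linear order on $X$.

Let $\Omega^0$ be the space of bounded slowly oscillating real functions on $X$. For $n\ge1$, let $\Omega^n$ be the space of real simplicial $n$-cochains on $P$ that tend to zero at infinity. With the coboundary and the cup product, $\Omega^*$ is a differential graded algebra. In degrees $n\ge2$ its cohomology is the {\em $c_0$-cohomology} of $P$.

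\begin{lemma}\label{l:pi}
There are a chain map $\pi:C_*(X)\to C_*(P)$, identical on $C_*(P)$, and homomorphisms $D:C_n(X)\to C_{n+1}(X)$ with $\id-\pi=\partial D+D\partial$, having the following property. For all $n$ and $R$ there is $N$ such that for each $n$-simplex $\sigma$ of diameter $\le R$, the chains $\pi\sigma$ and $D\sigma$ have norm $\le N$ and lie in the $N$-neighborhood of $\sigma$.
\end{lemma}

\begin{proof}
In degree $0$ put $\pi:=\id$ and $D:=0$, and proceed by induction. For a simplex $\sigma$ of $P$ put $\pi\sigma:=\sigma$. For any other $n$-simplex $\sigma$, the reduced cycle $\pi\partial\sigma$ has norm and distance from $\sigma$ bounded in terms of $n$ and $\diam\sigma$. By uniform contractibility, it bounds in the subcomplex of $P$ spanned by a ball, centered in $\sigma$, whose radius is bounded in the same terms. Let $\pi\sigma$ be a filling of least norm in this subcomplex. As the degrees are bounded, for given $n$ and $\diam\sigma$ there are only finitely many isomorphism types of the subcomplex together with the cycle. This bounds $\|\pi\sigma\|$. Finally, $\sigma-\pi\sigma-D\partial\sigma$ is a cycle, and we let $D\sigma$ be its cone from a vertex of $\sigma$.
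\end{proof}

Two cochains on $P$ are {\em equal near} $z\in\nu X$ if they agree on all simplices whose vertices lie in some neighborhood of $z$. By Lemma~\ref{l:Leb}, it is equivalent to require that they agree on all simplices meeting some neighborhood of $z$ in $hP$. We put $C^{-1}(P;\IT):=0$.

\begin{lemma}\label{l:PoinP}
Assume that $\asdim P<\infty$. Let $n\ge0$, $s\in C^n(P;\IT)$ and $a\in\Omega^{n+1}$. If $\delta s=e(a)$ near $z\in\nu X$, then $s=e(b)-\delta t$ near $z$ for some $b\in\Omega^n$ and $t\in C^{n-1}(P;\IT)$.
\end{lemma}

\begin{proof}
The cochain $\varphi:=s\circ\pi\in C^n(X;\IT)$ extends $s$. By Lemmas~\ref{l:Leb} and \ref{l:pi}, its coboundary $(\delta s)\circ\pi$ is null near $z$. If $n=0$, apply Lemma~\ref{l:zero}(1). If $n\ge1$, Proposition~\ref{p:Poin} gives $\psi$ such that $\varphi-\delta\psi$ is null on a neighborhood $W$ of $z$. Let $t$ be the restriction of $-\psi$ to $P$. For a simplex $\sigma$ of $P$ with vertices in $W$, let $b(\sigma)$ be a real number of least absolute value representing $(s+\delta t)(\sigma)$. On the other simplices put $b:=0$.
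\end{proof}

The following theorem is of de Rham type, although its left side has integral coefficients.

\begin{theorem}\label{t:comp}
If $P$ is a uniform complex with $\asdim P<\infty$, then for $n\ge1$ there are isomorphisms $H^n(hP)\cong H^n(\Omega^*)$, compatible with cup products.
\end{theorem}

\begin{proof}
For $y\in P$, let $\tau(y)$ be the simplex spanned by the vertices at which the barycentric coordinates of $y$ are maximal. The {\em dual block} of a simplex $\sigma$ of $P$ is $\sigma^*:=\{y\in P:\sigma\subseteq\tau(y)\}$. It is compact and star-shaped about the barycenter of $\sigma$. The dual blocks form a locally finite family in $P$ and have bounded diameters.

Let $M$ be one of the groups $\Omega^n$ or $C^n:=C^n(P;\IT)$, and let $\Lambda$ be $\IR$ or $\IT$ accordingly. Denote by $\widetilde M$ the sheaf on $hP$ generated by the presheaf
$$U\mapsto M/\{\varphi\in M:\varphi(\sigma)=0\mbox{ whenever }\sigma^*\cap U\ne\emptyset\}.$$
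Its stalk at $y\in P$ is the group of $\Lambda$-valued $n$-cochains on the simplex $\tau(y)$. Its stalk at $z\in\nu X$ is $M$ modulo equality near $z$. Since a face has a larger dual block, the coboundary, the map $e$ and the cup product of $\Omega^*$ pass to these sheaves.

\begin{claim}\label{cl:acyc}
The sheaf $\widetilde M$ is acyclic, and its group of global sections is $M$.
\end{claim}

\begin{proof}
Let $M_c\subseteq M$ be the group of finitely supported cochains, and let $\Lambda_\sigma$ be the constant sheaf $\Lambda$ on $\sigma^*$, extended by zero to $hP$. A comparison of stalks gives an exact sequence
$$0\to\bigoplus_{\dim\sigma=n}\Lambda_\sigma\to\widetilde M\to\widetilde M{\restriction}\nu X\to0,$$
where the last sheaf is also extended by zero. The blocks are contractible, so the first sheaf is acyclic with group of sections $M_c$.

Every section of the last sheaf over a closed set $F\subseteq\nu X$ is induced by an element of $M$. If $M\ne\Omega^0$, the patching in the proof of Lemma~\ref{l:soft} applies, because $M$ is closed under patching finitely many cochains. If $M=\Omega^0$, use instead $\sum_i\lambda_i\varphi_i$, where the $\lambda_i$ are continuous on $hP$, are supported in the sets $F_i$, and have sum $1$ on a neighborhood of $F$. By compactness, a cochain equal to zero near every point of $\nu X$ has finite support. So the last sheaf is soft with group of sections $M/M_c$. The claim follows from the cohomology sequence and the five lemma.
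\end{proof}

Consider the complex of sheaves
$$\K^n:=\widetilde\Omega^n\oplus\widetilde C^{n-1},\qquad \mathbf d(a,s):=(\delta a,\,e(a)-\delta s).$$
The integer constants in $\Omega^0$ define an augmentation $\IZ\to\K^0$.

\begin{claim}\label{cl:res}
The complex $\K^*$ is a resolution of the constant sheaf $\IZ$ on $hP$.
\end{claim}

\begin{proof}
At $y\in P$, the stalks of $\widetilde\Omega^*$ and $\widetilde C^*$ have cohomology $\IR$ and $\IT$, concentrated in degree $0$. As $e$ is surjective with kernel $\IZ$, the stalk of $\K^*$ resolves $\IZ$.

Let $z\in\nu X$. A cocycle of degree $0$ at $z$ is represented by a function $a\in\Omega^0$ that is integer-valued near $z$. Since $a$ extends continuously to $z$, it is an integer constant near $z$. If $(a,s)$ represents a cocycle of degree $n\ge1$, then $\delta s=e(a)$ near $z$. By Lemma~\ref{l:PoinP}, we have $s=e(b)-\delta t$ near $z$ with $b\in\Omega^{n-1}$. Hence $e(a-\delta b)=0$ near $z$. The cochain $a-\delta b$ is thus integer-valued near $z$ and tends to zero, so it is zero near $z$. Therefore $(a,s)=\mathbf d(b,t)$ in the stalk.
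\end{proof}

By Claims~\ref{cl:acyc} and \ref{cl:res}, the complex $\Omega^*\oplus C^{*-1}$ computes $H^*(hP)$. This gives exact sequences
$$H^{n-1}(\Omega^*)\xrightarrow{\,e\,}H^{n-1}(P;\IT)\to H^n(hP)\to H^n(\Omega^*)\xrightarrow{\,e\,}H^n(P;\IT).$$
The complex $P$ is contractible, and in degree $0$ the map $e:\IR\to\IT$ is surjective. So $H^n(hP)\to H^n(\Omega^*)$ is an isomorphism for $n\ge1$. It is the map induced in hypercohomology by the unit $\IZ\to\widetilde\Omega^*$ of a sheaf of differential graded rings, and hence it preserves products.
\end{proof}

\begin{corollary}\label{c:vect}
Let $P$ be a uniform complex with $\asdim P<\infty$.
\begin{enumerate}
\item For $n\ge1$ the abstract group $H^n(hP)$ is trivial or isomorphic to $\IR$, and $H^1(hP)\cong\IR$.
\item In complex $K$-theory, $\widetilde K^0(hP)\cong\bigoplus_{k\ge1}H^{2k}(\Omega^*)$ and $K^1(hP)\cong\bigoplus_{k\ge0}H^{2k+1}(\Omega^*)$.
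\end{enumerate}
\end{corollary}

\begin{proof}
1. A nonzero real vector space of cardinality continuum is isomorphic to $\IR$ as a group. The coboundary of the unbounded function $\sqrt{|x|}$ gives a nonzero class in $H^1(\Omega^*)$.
\smallskip

2. The space $hP$ is finite-dimensional, because $P$ is finite-dimensional and $\dim\nu X\le\asdim X$ by \cite{DKU}. So its $K$-theory is the direct limit of the $K$-theories of nerves of bounded dimension, and the Atiyah--Hirzebruch spectral sequence converges. Its reduced second page consists of uniquely divisible groups. Hence $\widetilde K^*(hP)$ is uniquely divisible, and the Chern character identifies it with $\widetilde H^*(hP)\otimes\mathbb Q=\widetilde H^*(hP)$.
\end{proof}

A compactification of $P$ is {\em dominated by} $hP$ if the identity of $P$ extends to a continuous map from $hP$ onto it.

\begin{proposition}\label{p:split}
Let $P\cup Z$ be a contractible compactification of $P$ dominated by $hP$. Then $\widetilde H^*(\nu X)\cong\widetilde H^*(Z)\oplus\widetilde H^*(hP)$, where the first summand is embedded by the natural map $\nu X\to Z$. The same holds in $K$-theory.
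\end{proposition}

\begin{proof}
The relative cohomology of both $(hP,\nu X)$ and $(P\cup Z,Z)$ is the compactly supported cohomology $H^*_c(P)$. The composition $\widetilde H^n(Z)\to\widetilde H^n(\nu X)\to H^{n+1}_c(P)$ is the connecting map of the second pair, which is an isomorphism. So the sequence of the first pair breaks into split short exact sequences.
\end{proof}

\section{Complexes with linear fillings}\label{s:fill}

In this section chains have real coefficients, and are finite unless stated otherwise.

\begin{definition}
Let $n\ge2$. A uniform complex $P$ has {\em linear $n$-fillings} if there is $C$ such that every $(n-1)$-cycle $\zeta$ of $P$ bounds an $n$-chain of $P$ of norm $\le C\|\zeta\|$.
\end{definition}

It suffices to check this for integral cycles. Indeed, the least norm of a filling is a norm on the finite-dimensional space of cycles of any finite subcomplex, and rational cycles are dense in that space.

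For $n\ge1$, the space $\Omega^n$ with the supremum norm is a Banach space. Its dual is the space $\ell_n$ of summable $n$-chains. Let $Z^n\subseteq\Omega^n$ be the closed subspace of cocycles.

\begin{lemma}\label{l:crit}
For $n\ge2$, the group $H^n(\Omega^*)$ is trivial if and only if there is $C$ such that
\begin{equation}\label{e:crit}
|\varphi(c)|\le C\,\|\varphi\|\,\|\partial c\|\quad\mbox{for all $\varphi\in Z^n$ and all $n$-chains $c$ of $P$.}
\end{equation}
\end{lemma}

\begin{proof}
The operator $\delta:\Omega^{n-1}\to Z^n$ is surjective if and only if its adjoint is bounded below \cite[Chapter 4]{Rud}. Every functional on $Z^n$ is given by some $c\in\ell_n$, and the adjoint sends it to $\partial c$. So the condition is \eqref{e:crit} for summable chains, which follows from \eqref{e:crit} for finite chains by continuity.
\end{proof}

\begin{theorem}\label{t:fill}
Let $P$ be a uniform complex with $\asdim P<\infty$, and let $n\ge2$.
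\begin{enumerate}
\item If $P$ has linear $n$-fillings, then $H^n(hP)=0$.
\item If $H^n(hP)=H^{n+1}(hP)=0$, then $P$ has linear $n$-fillings.
\item If $\IZ^n$ embeds quasi-isometrically in $P$, then $H^n(hP)\cong\IR$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{t:comp}, we may replace $H^*(hP)$ by $H^*(\Omega^*)$.
\smallskip

1. Since $P$ is acyclic, a cocycle takes the same value on all fillings of $\partial c$. This gives \eqref{e:crit}.
\smallskip

2. The operator $\delta:\Omega^n\to\Omega^{n+1}$ has the closed range $Z^{n+1}$. By the closed range theorem, the annihilator of $Z^n$ in $\ell_n$ is $\partial\ell_{n+1}$. So the norm of a chain $c$ as a functional on $Z^n$ is $\inf_b\|c-\partial b\|$, where $b$ runs over $\ell_{n+1}$ or, equivalently, over finite chains. By \eqref{e:crit}, this infimum is at most $C\|\partial c\|$. Every $(n-1)$-cycle has the form $\partial c$, so $P$ has linear $n$-fillings with constant $C+1$.
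\smallskip

3. Restricting the embedding to a sublattice, we obtain a Lipschitz map $f:\IZ^n\to X$ with $d(f(a),f(b))\ge|a-b|$. Fix a positive integer $L$ and define $u=(u_1,\dots,u_n):X\to\IR^n$ by
$$u_i(x):=\max\big\{0,\ \max\{a_i-d(x,f(a)):a\in\{0,\dots,L\}^n\}\big\}.$$
The functions $u_i$ are $1$-Lipschitz and finitely supported, and $u(f(a))=a$ for $a\in\{0,\dots,L\}^n$. The signed volume
$$\varphi[x_0,\dots,x_n]:=\tfrac1{n!}\det\big(u(x_1)-u(x_0),\dots,u(x_n)-u(x_0)\big)$$
is a cocycle in $C^n(X;\IR)$ with $|\varphi(\sigma)|\le(\diam\sigma)^n$. Its restriction to $P$ belongs to the unit ball of $Z^n$.

Let $c\in C_n(X)$ be the image under $f$ of the fundamental chain of the standard triangulation of $[0,L]^n$. Its simplices have diameters bounded independently of $L$, and we have $\varphi(c)=L^n$ and $\|\partial c\|=O(L^{n-1})$. By Lemma~\ref{l:pi},
$$\varphi(\pi c)=\varphi(c)-\varphi(D\partial c)=L^n+O(L^{n-1})\quad\mbox{and}\quad\|\partial\pi c\|=\|\pi\partial c\|=O(L^{n-1}).$$
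So \eqref{e:crit} fails for every $C$, and Corollary~\ref{c:vect}(1) applies.
\end{proof}

\begin{corollary}
Let $P$ be a uniform complex with $\asdim P<\infty$, and let $m\ge2$. Then $H^n(hP)=0$ for all $n\ge m$ if and only if $P$ has linear $n$-fillings for all $n\ge m$.
\end{corollary}

\section{Examples among manifolds}\label{s:ex}

\begin{theorem}\label{t:sym}
Let $M$ be a symmetric space of noncompact type, a Euclidean space, or a product of the two. Let $m\ge1$ be its dimension and $r$ the largest dimension of a flat in $M$. Then
$$H^n(hM)\cong\begin{cases}\IR&\mbox{if $1\le n\le r$};\\ 0&\mbox{if $n>r$},\end{cases}$$
and $\widetilde H^*(\nu M)\cong\widetilde H^*(S^{m-1})\oplus\widetilde H^*(hM)$.
\end{theorem}

\begin{proof}
By \cite{Bor}, the space $M$ covers a closed manifold. Lifting a smooth triangulation, we obtain a uniform complex $P$ which is bi-Lipschitz homeomorphic to $M$, so $hP=hM$. Its asymptotic dimension is finite by \cite{CG}. The case $n\le r$ follows from Corollary~\ref{c:vect}(1) and Theorem~\ref{t:fill}(3).

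Let $r<n\le m$. By \cite[Theorem 1(ii)]{Leu}, every integral Lipschitz $(n-1)$-cycle in $M$ of volume $v$ bounds a Lipschitz chain of volume $\le C(v+1)$. If the cycle is simplicial, the Federer--Fleming deformation theorem \cite[Theorem 10.3.3]{Ep} replaces this chain by a simplicial filling, enlarging its volume by at most a constant factor. So $P$ has linear $n$-fillings, and Theorem~\ref{t:fill}(1) applies. For $n>m$ we have $\Omega^n=0$. The last assertion is Proposition~\ref{p:split} for the visual compactification, which is a closed ball.
\end{proof}

In rank one this answers the question of \cite{DG}.

\begin{corollary}
For all $m\ge2$ and $n\ge2$, the group $H^n(h\IH^m)$ is trivial.
\end{corollary}

In the top degree we obtain a counterpart of the amenability criterion of Block and Weinberger \cite{BW}.

\begin{proposition}
Let $G$ be the fundamental group of a closed triangulated aspherical manifold of dimension $m\ge2$, and assume that $\asdim G<\infty$. Then $G$ is amenable if and only if $H^m(\nu G)\ne0$.
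\end{proposition}

\begin{proof}
Let $P$ be the universal cover. As $\Omega^{m+1}=0$, Theorems~\ref{t:comp} and \ref{t:fill} show that $H^m(hP)=0$ if and only if $P$ has linear $m$-fillings. Fillings in this dimension are unique, so the condition says that $\|c\|\le C\|\partial c\|$ for all $m$-chains $c$. After orienting $P$, this becomes the $\ell^1$-Sobolev inequality on the dual graph, which by F\o lner's criterion holds exactly when $G$ is not amenable. Finally, the sequence $\IZ=H^m_c(P)\to H^m(hP)\to H^m(\nu G)\to0$ is exact, and $H^m(hP)$ is trivial or uncountable.
\end{proof}

\section{The Higson coronas of hyperbolic graphs}\label{s:hyp}

All graphs below are infinite, connected and locally finite, and are identified with their vertex sets. For hyperbolic groups the next lemma is due to Lang \cite{La} and Mineyev \cite{Min}. We give a proof that does not use a group action.

\begin{lemma}\label{l:hyp}
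A uniform complex $P$ whose $1$-skeleton $X$ is Gromov hyperbolic has linear $n$-fillings for all $n\ge2$.
\end{lemma}

\begin{proof}
Choose an integer $\kappa\ge1$ such that any geodesics $\gamma,\gamma'$ from $o$ to vertices $x,y$ satisfy $d(\gamma(t),\gamma'(t))\le\kappa$ for $0\le t\le\frac12(|x|+|y|-d(x,y))$. Put $L:=3\kappa$ and $X_j:=\{x\in X:|x|=jL\}$. Then:
\begin{itemize}
\item[$(*)$] geodesics from $o$ to two points of $X_{j+1}$ at distance $\le6\kappa$ cross $X_j$ at distance $\le\kappa$.
\end{itemize}
For each vertex $x$ fix a geodesic $\gamma_x$ from $o$ to $x$, and put
$$j(x):=\max\{0,\lfloor|x|/L\rfloor-1\},\qquad F(x):=X_{j(x)}\cap B\big(\gamma_x(j(x)L),\kappa\big).$$
The sets $F(x)$ have at most some fixed number $N$ of elements. Choose a {\em parent} of each $x$ uniformly at random in $F(x)$, independently for different $x$. Let $f_j(x)$ be the ancestor of $x$ in $X_j$ if $j\le j(x)$, and $x$ itself if $j>j(x)$. Then $f_0$ is constant, and $d(f_j(x),f_{j+1}(x))\le2L+\kappa$. By $(*)$ and downward induction, $d(f_j(x),\gamma_x(jL))\le2\kappa$ for $j\le j(x)$.

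Let $\sigma$ be a simplex of $P$ and $J:=\min_{x\in\sigma}j(x)$. For $j\ge J+2$ the map $f_j$ is identical on $\sigma$. For $j\le J$ and $x,y\in\sigma$ we have $d(f_j(x),f_j(y))\le5\kappa$. If $j<J$, then by $(*)$ the sets $F(f_{j+1}(x))$ and $F(f_{j+1}(y))$ intersect. Hence, given the parents of all vertices $w$ with $|w|>(j+1)L$, the equality $f_j(x)=f_j(y)$ has probability $\ge N^{-2}$. Ancestral lines that have met stay together, so
\begin{equation}\label{e:prob}
\Pr\big(f_j(x)\ne f_j(y)\big)\le(1-N^{-2})^{J-j}\quad\mbox{for }j\le J.
\end{equation}

For a simplex $\sigma=[x_0,\dots,x_k]$ of $P$ with increasing vertices, form the prism
$$T_j\sigma:=\sum_{i=0}^k(-1)^i[f_j(x_0),\dots,f_j(x_i),f_{j+1}(x_i),\dots,f_{j+1}(x_k)]\in C_{k+1}(X).$$
Then $\partial T_j+T_j\partial=f_{j+1}-f_j$, and the simplices of all prisms have uniformly bounded diameters. We have $T_j\sigma=0$ for $j\ge J+2$. If $k\ge1$, $j<J$ and $f_{j+1}$ is constant on $\sigma$, then again $T_j\sigma=0$, since each term has a repeated vertex. Put $T:=\sum_jT_j$. By \eqref{e:prob} and Lemma~\ref{l:pi}, the expectation of $\|\pi T\sigma\|$ is at most some constant $C$ for all $(n-1)$-simplices $\sigma$ of $P$. For an $(n-1)$-cycle $\zeta$ we have $\partial\pi T\zeta=\zeta$, and for some choice of the parents $\|\pi T\zeta\|\le C\|\zeta\|$.
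\end{proof}

\begin{theorem}\label{t:hyp}
Let $X$ be a hyperbolic graph of bounded degree with Gromov boundary $\partial X$. The natural map $\nu X\to\partial X$ induces isomorphisms on $H^n$ for all $n\ne1$ and on $K^0$. On $H^1$ and $K^1$ it induces split injections with cokernel $\IR$.
\end{theorem}

\begin{proof}
Let $P_R$ be the Rips complex formed by the simplices of $X$ of diameter $\le R$. For large $R$, Rips' argument \cite[III.$\Gamma$.3.23]{BH} shows that $P:=P_R$ is a uniform complex. Its asymptotic dimension is finite by \cite{Roe05}. By Lemma~\ref{l:hyp}, Theorem~\ref{t:fill}(1) and Corollary~\ref{c:vect}, the only nonzero reduced groups of $hP$ are $H^1(hP)\cong K^1(hP)\cong\IR$.

The Gromov compactification $P\cup\partial X$ is dominated by $hP$. It is also contractible. For groups this is proved in \cite{BM}. In general, Engel and Wulff \cite{EW} show that $P_R\cup\partial X$ contracts in $P_S\cup\partial X$ for some $S>R$. Uniform contractibility gives, skeleton by skeleton, a retraction $P_S\to P_R$ moving points a bounded distance, and this retraction extends by the identity to $\partial X$. Now apply Proposition~\ref{p:split}.
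\end{proof}

The converse needs no assumption on the asymptotic dimension. It is close in spirit to Gersten's characterization of hyperbolic groups by $\ell^\infty$-cohomology \cite{Ger}.

\begin{theorem}\label{t:conv}
Let $X$ be a graph whose first homology group is generated by the loops of length at most some $R$. If $H^2(\nu X)$ is countable, then $X$ is hyperbolic.
\end{theorem}

\begin{proof}
Let $E$ be the Banach space of functions $u:X\to\IR$ with $u(o)=0$ and $\delta u$ null, normed by the Lipschitz constant. For real functions $u,v$ on $X$ put
$$\omega_{u,v}[x,y]:=\tfrac12\big(u(x)+u(y)\big)\big(v(y)-v(x)\big).$$
The value of $\delta\omega_{u,v}$ on a triangle is the signed area of its image under $(u,v):X\to\IR^2$. So $\delta\omega_{u,v}$ is null for $u,v\in E$. We write $\ell(\gamma)$ for the length of an edge path $\gamma$.

\begin{claim}\label{cl:locex}
For $u,v\in E$ the cochain $e(\omega_{u,v})$ is locally exact.
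\end{claim}

\begin{proof}
Fix $z\in\nu X$. Lemma~\ref{l:zero}(1) gives a bounded slowly oscillating function $b$ and a neighborhood $W$ of $z$ such that $m:=u-b$ is integer-valued on $W\cap X$. Since $\delta m$ is null, we have $m(x)=m(y)$ for all but finitely many pairs $x,y\in W\cap X$ within any given distance. For such pairs,
$$\big(\omega_{u,v}-\delta(mv)\big)[x,y]=\tfrac12\big(b(x)+b(y)\big)\big(v(y)-v(x)\big).$$
So $\omega_{u,v}-\delta(mv)$ is null on $W$.
\end{proof}

\begin{claim}\label{cl:lin}
There is $C$ such that $|\omega_{u,v}(\gamma)|\le C\ell(\gamma)$ for all loops $\gamma$ and all finitely supported $1$-Lipschitz functions $u,v$.
\end{claim}

\begin{proof}
Fix $u,v\in E$. By Claim~\ref{cl:locex} and Proposition~\ref{p:two}, the cochains $e(t\omega_{u,v})=e(\omega_{u,tv})$ define a homomorphism $\IR\to H^2(\nu X)$. Its kernel is uncountable. For $t$ in the kernel we can write
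$$t\omega_{u,v}=\delta\psi_t+\eta_t+m_t,$$
where $\psi_t$ is real, $\eta_t$ is real and null, and $m_t$ is integral. The integral cochain $\delta m_t$ is null. Its restriction to the triangles of diameter $\le R$ is therefore finitely supported, and there are only countably many such restrictions. Subtracting two equations with the same restriction, we get $t\omega_{u,v}=\delta\psi+\eta+m$, where $t\ne0$, $\eta$ is null, and $\delta m$ vanishes on these triangles. Then $m$ vanishes on the loops of length $\le R$, and hence on all loops. As $\eta$ is bounded on edges, the ratios $\omega_{u,v}(\gamma)/\ell(\gamma)$ are bounded.

Thus the continuous bilinear forms $(u,v)\mapsto\omega_{u,v}(\gamma)/\ell(\gamma)$ on $E\times E$ are pointwise bounded. Two applications of the Banach--Steinhaus theorem show that they are uniformly bounded. It remains to note that $\omega_{u,v}(\gamma)$ does not change when constants are added to $u$ and $v$.
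\end{proof}

\begin{claim}\label{cl:div}
Let $w$ be a vertex of a geodesic $[a,b]$, and let $\beta$ be a path from $a$ to $b$ at distance at least an integer $r\ge0$ from $w$. Then $r^2\le2C\ell(\beta)$.
\end{claim}

\begin{proof}
Put $u(x):=\max\{0,r-d(x,w)\}$ and $v(x):=\min\{0,d(a,x)-d(a,b)\}$. Let $\gamma$ run along $[a,b]$ and return along $\beta$. The function $u$ vanishes on $\beta$, and $v$ increases with unit speed on $[a,b]$. Hence $\omega_{u,v}(\gamma)=r^2$, while $\ell(\gamma)\le2\ell(\beta)$. Apply Claim~\ref{cl:lin}.
\end{proof}

We finish with a standard argument, compare \cite[III.H.1.7]{BH}. Call a path {\em taut} if each of its subpaths is at most three times as long as the distance between its ends. Let $\beta$ be a taut path from $a$ to $b$, and let $w$ be a vertex of a geodesic $[a,b]$ at the maximal distance $r$ from $\beta$. Let $a'\in[a,w]$ be at distance $2r$ from $w$, or $a':=a$ if $d(a,w)\le2r$. Define $b'\in[w,b]$ likewise, and let $a'',b''$ be vertices of $\beta$ nearest to $a',b'$. Go from $a'$ to $a''$ along a geodesic, then to $b''$ along $\beta$, and then to $b'$ along a geodesic. This path has length $\le r+18r+r$ and stays at distance $\ge r$ from $w$. By Claim~\ref{cl:div}, we get $r\le r_0:=40C$.

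Assign to each vertex of $[a,b]$ a nearest vertex of $\beta$. The vertices assigned to neighbors bound subpaths of length $\le6r_0+3$, and these subpaths cover $\beta$. So $\beta$ lies in the $(7r_0+3)$-neighborhood of $[a,b]$.

Finally, consider a geodesic triangle with vertices $a,b,c\in X$, and let $q$ be a vertex of $[a,b]$ nearest to $c$. For vertices $x\in[a,b]$ and $y\in[q,c]$ we have $d(y,q)\le d(y,x)$, and hence $d(x,q)+d(q,y)\le3d(x,y)$. So the paths $[a,q]\cup[q,c]$ and $[b,q]\cup[q,c]$ are taut. Therefore $[a,b]$ lies in the $(7r_0+3)$-neighborhood of the other two sides, and $X$ is hyperbolic.
\end{proof}

The cohomology groups of a metrizable compactum are countable. Applied to Cayley graphs, Theorems~\ref{t:hyp} and \ref{t:conv} thus give a characterization of hyperbolic groups.

\begin{corollary}\label{c:group}
For an infinite finitely presented group $G$ the following conditions are equivalent:
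\begin{enumerate}
\item $G$ is hyperbolic;
\item $H^n(\nu G)$ is countable for every $n\ge2$;
\item $H^2(\nu G)$ is countable.
\end{enumerate}
\end{corollary}

\begin{remark}
Finite generation is not enough in Corollary~\ref{c:group}. The lamplighter group $(\IZ/2)\wr\IZ$ has asymptotic dimension one, so by \cite{DKU} its corona has trivial second cohomology.
\end{remark}

\begin{corollary}\label{c:Higson}
For a uniform complex $P$ the following conditions are equivalent:
\begin{enumerate}
\item $P$ is hyperbolic;
\item $H^n(hP)=0$ for every $n\ge2$;
\item $H^2(hP)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication $(1)\Rightarrow(2)$ follows from \cite{Roe05}, Lemma~\ref{l:hyp} and Theorem~\ref{t:fill}(1), and $(2)\Rightarrow(3)$ is trivial. Under (3), the group $H^2(\nu P)$ embeds in the countable group $H^3_c(P)$. Since $P$ is acyclic, Theorem~\ref{t:conv} applies to its $1$-skeleton with $R=3$.
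\end{proof}

\section{Metrizable finitary coarse spaces with prescribed cohomology of the corona}\label{s:real}

The Higson corona of an unbounded proper metric space contains a copy of $\beta\mathbb N\setminus\mathbb N$, so it cannot be homeomorphic to a metrizable compactum. On the level of cohomology, however, the realization theorem of \cite{BP} has a metric counterpart.

\begin{theorem}\label{t:real}
For every nonempty finite-dimensional compact metrizable space $K$ there are a metrizable finitary coarse space $X$ and a continuous surjection $\nu X\to K$ that induces isomorphisms $H^n(K)\cong H^n(\nu X)$ for all $n\ne1$. Moreover, $H^1(\nu X)\cong H^1(K)\oplus\IR$.
\end{theorem}

\begin{proof}
Embed $K$ in the boundary sphere of some $\IH^m$. In the Klein model, let $Y$ be the intersection of $\IH^m$ with the convex hull of $K$ and the origin. This is a closed convex subset of $\IH^m$ whose boundary at infinity is $K$. Let $X$ be a maximal $1$-separated subset of $Y$, with points at distance $\le3$ joined by edges. The graph $X$ has bounded degree and is quasi-isometric to $Y$. So it is hyperbolic with $\partial X=K$, and Theorem~\ref{t:hyp} applies.
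\end{proof}

A version of Keesling's argument \cite{Kee} shows that degree one has to be excluded.

\begin{proposition}
For an unbounded proper metric space $X$, either $\nu X$ is zero-dimensional or $H^1(\nu X)$ contains a copy of $\IR$.
\end{proposition}

\begin{proof}
We may assume that the balls of $X$ are finite. If $\dim\nu X>0$, then $\asdim X>0$ by \cite{DKU}. So for some $R$ there are chains with steps $\le R$ and of arbitrarily large diameter. Choose inductively pairwise disjoint balls $B(a_k,k^2+R)$, each containing such a chain $\beta_k$ from $a_k$ to a point at distance $\ge k^2$ from $a_k$. The function
$$u(x):=\sum_{k\ge1}\max\{0,\,k-d(x,a_k)/k\}$$
has null coboundary. Hence the maps $e(tu)$, $t\in\IR$, extend to $hX$ and define a homomorphism $\IR\to[\nu X,\IT]=H^1(\nu X)$. If $t$ lies in its kernel, then $tu=b+m$, where $b$ is bounded and slowly oscillating and $m$ is integer-valued. Since $\delta m$ is null, $m$ is constant on $\beta_k$ for large $k$. Thus $|t|k\le2\sup|b|$ for large $k$, and $t=0$.
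\end{proof}

Two questions remain open here. For $n=2$, the first has a positive answer by Corollary~\ref{c:Higson} and Lemma~\ref{l:hyp}.

\begin{problem}
Can the hypothesis $H^{n+1}(hP)=0$ be omitted in Theorem~\ref{t:fill}(2)?
\end{problem}

\begin{problem}
Does Theorem~\ref{t:real} hold for infinite-dimensional metrizable compacta?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BP} T.~Banakh, I.~Protasov, {\em Constructing a coarse space with a given Higson or binary corona}, arXiv preprint, February 2020.

\bibitem{BD} G.~Bell, A.~Dranishnikov, {\em Asymptotic dimension}, Topology Appl. {\bf 155} (2008), 1265--1296.

\bibitem{BM} M.~Bestvina, G.~Mess, {\em The boundary of negatively curved groups}, J. Amer. Math. Soc. {\bf 4} (1991), 469--481.

\bibitem{BW} J.~Block, S.~Weinberger, {\em Aperiodic tilings, positive scalar curvature, and amenability of spaces}, J. Amer. Math. Soc. {\bf 5} (1992), 907--918.

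\bibitem{Bor} A.~Borel, {\em Compact Clifford--Klein forms of symmetric spaces}, Topology {\bf 2} (1963), 111--122.

\bibitem{Bre} G.~Bredon, {\em Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{BH} M.~Bridson, A.~Haefliger, {\em Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{CG} G.~Carlsson, B.~Goldfarb, {\em On homological coherence of discrete groups}, J. Algebra {\bf 276} (2004), 502--514.

\bibitem{CS} J.~Cheeger, J.~Simons, {\em Differential characters and geometric invariants}, Lecture Notes in Math. {\bf 1167}, Springer, 1985, 50--80.

\bibitem{DF} A.~Dranishnikov, S.~Ferry, {\em On the Higson--Roe corona}, Russian Math. Surveys {\bf 52} (1997), 1017--1028.

\bibitem{DFW} A.~Dranishnikov, S.~Ferry, S.~Weinberger, {\em An etale approach to the Novikov conjecture}, Comm. Pure Appl. Math. {\bf 61} (2008), 139--155; numbering as in arXiv:math/0509644.

\bibitem{DG} A.~Dranishnikov, T.~Gentimis, {\em On cohomology of the Higson compactification of hyperbolic spaces}, arXiv:1110.2518.

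\bibitem{DKU} A.~Dranishnikov, J.~Keesling, V.~Uspenskij, {\em On the Higson corona of uniformly contractible spaces}, Topology {\bf 37} (1998), 791--803.

\bibitem{EW} A.~Engel, C.~Wulff, {\em Coronas for properly combable spaces}, arXiv:1711.06836.

\bibitem{Ep} D.~Epstein, J.~Cannon, D.~Holt, S.~Levy, M.~Paterson, W.~Thurston, {\em Word Processing in Groups}, Jones and Bartlett, 1992.

\bibitem{Ger} S.~Gersten, {\em Cohomological lower bounds for isoperimetric functions on groups}, Topology {\bf 37} (1998), 1031--1072.

\bibitem{Har} E.~Hartmann, {\em Coarse sheaf cohomology}, arXiv:2205.01635.

\bibitem{Kee} J.~Keesling, {\em The one-dimensional \v Cech cohomology of the Higson compactification and its corona}, Topology Proc. {\bf 19} (1994), 129--148.

\bibitem{La} U.~Lang, {\em Higher-dimensional linear isoperimetric inequalities in hyperbolic groups}, Internat. Math. Res. Notices (2000), 709--717.

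\bibitem{Leu} E.~Leuzinger, {\em Optimal higher-dimensional Dehn functions for some CAT(0) lattices}, Groups Geom. Dyn. {\bf 8} (2014), 441--466; arXiv:1205.4923.

\bibitem{Min} I.~Mineyev, {\em Higher dimensional isoperimetric functions in hyperbolic groups}, Math. Z. {\bf 233} (2000), 327--345.

\bibitem{Roe93} J.~Roe, {\em Coarse cohomology and index theory on complete Riemannian manifolds}, Mem. Amer. Math. Soc. {\bf 104} (1993), no.~497.

\bibitem{Roe03} J.~Roe, {\em Lectures on Coarse Geometry}, Amer. Math. Soc., 2003.

\bibitem{Roe05} J.~Roe, {\em Hyperbolic groups have finite asymptotic dimension}, Proc. Amer. Math. Soc. {\bf 133} (2005), 2489--2490.

\bibitem{Rud} W.~Rudin, {\em Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\end{thebibliography}
\end{document}
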